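\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\U{\mathcal{U}}

\begin{document}

\title[A local-global principle for idempotent ultrafilters]
{A local-global principle for the idempotent ultrafilter version of Rado's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso proved that a linear equation in $k>2$ variables whose coefficients add up to zero has its injective partition regularity witnessed by a fixed linear combination, with $k-1$ summands, of an arbitrary idempotent ultrafilter. We determine all the homogeneous linear equations that are witnessed in this way by an integer linear combination. The criterion consists of explicit inequalities and $p$-adic conditions on the coefficients. For Di Nasso's equations we also lower the number of summands to $1+\lceil\log_3k\rceil$, and show that this is optimal for every $k$.
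\end{abstract}

\maketitle

\section*{Introduction}

By Rado's theorem, an equation
\begin{equation}\tag{E}
c_1X_1+\ldots+c_kX_k=0
\end{equation}
with nonzero integer coefficients is partition regular exactly when $c_I=\sum_{i\in I}c_i$ vanishes for some nonempty set $I$ of indices. An ultrafilter is an [injective] \emph{witness} of (E) if each of its members contains a solution [with distinct entries]. Minimal idempotents witness all partition regular equations (E), but arbitrary idempotents do not. Nevertheless, Bergelson and Hindman \cite{bh} showed that the members of $2\U\oplus\U$ contain 3-term arithmetic progressions for \emph{every} idempotent $\U$. Di Nasso \cite[Theorem 1.2]{dn} extended this as follows: if $k>2$ and $c_1+\ldots+c_k=0$, there are $a_0,\ldots,a_{k-2}\in\N$ such that $a_0\U\oplus\ldots\oplus a_{k-2}\U$ is an injective witness of (E) for every idempotent $\U$. (See \cite[\S3.5]{lu} for a variant, also of length linear in $k$.)

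The closest later work is by Luperi Baglini and Arruda \cite{la}, who allowed the $a_i$ to be arbitrary integers. They proved that a \emph{given} combination witnesses (E) for all idempotents if and only if (E) can be solved by strings equivalent to $\langle a_0,\ldots,a_n\rangle$. They deduced that some partition regular equations admit no such combination, and that in three variables the only equation with nonzero sum of coefficients that admits one is Schur's. Their criterion does not say for which $c_1,\ldots,c_k$ a suitable string exists. Here we answer that question for all $k$.

Let $p$ be a prime that does not divide all the $c_i$, and let $v$ be the $p$-adic valuation. Number the coefficients so that the values $v_i=v(c_i)$ are nondecreasing. Put $v_{k+1}=\infty$ and $s_i=c_1+\ldots+c_i$, and let $t$ be the number of indices with $v_i=0$. We call $p$ an \emph{obstruction} if one of the following holds for some such numbering.
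\begin{itemize}
\item[(O1)] $v(s_t)<v_{t+1}$, and $p\nmid c_J$ whenever $\emptyset\ne J\subsetneq\{1,\ldots,t\}$.
\item[(O2)] $t=2$, and there is $j$ with $3\le j\le k$ such that $v(s_j)<v_{j+1}$ and
$$v(s_i)=v_{i+1},\qquad v(s_j)<2v_{i+1}-v_i\qquad\text{for all }2\le i<j.$$
\end{itemize}

\begin{thmA}
Let $k>2$, and let $c_1,\ldots,c_k$ be nonzero integers with greatest common divisor $1$. The following are equivalent.
\begin{enumerate}
\item There are $a_0,\ldots,a_n\in\Z$ with $a_n>0$ such that $a_0\U\oplus\ldots\oplus a_n\U$ is an injective witness of \textup{(E)} for every idempotent ultrafilter $\U$.
\item The same holds with ``witness'' in place of ``injective witness''.
\item Either $c_1+\ldots+c_k=0$, or else $|c_i|<\sum_{j\ne i}|c_j|$ for all $i$ and no prime is an obstruction.
\end{enumerate}
Moreover, if $I\neq\emptyset$ and $c_I=0$, then in \textup{(3)} it is enough to test the primes that divide $\gcd(c_i\mid i\in I)$.
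\end{thmA}

At large primes, (O1) just says that Rado's condition fails, so (3) is a finite test. If some set of coefficients with greatest common divisor $1$ has sum zero, only the inequalities are left. Thus $X_1-X_2+10X_3+11X_4=0$ satisfies (1). So does $X_1+2X_2+6X_3+9X_4-9X_5=0$, but here replacing $6$ by $3$ makes (O2) hold at $p=3$.

For the equations of \cite{dn} we keep the $a_i$ positive, and we find the exact number of summands that is needed.

\begin{thmB}
Let $k>2$ and $N=\lceil\log_3k\rceil$. If $c_1,\ldots,c_k$ are nonzero integers with sum zero, there are $a_0,\ldots,a_N\in\N$ such that $a_0\U\oplus\ldots\oplus a_N\U$ is an injective witness of \textup{(E)} for every idempotent ultrafilter $\U$. For some such $c_1,\ldots,c_k$, no integer linear combination with fewer summands has this property.
\end{thmB}

Condition (3) resembles the local conditions in Smyth's conjecture on linear relations among Galois conjugates, proved by Ellenberg and Hardt \cite{eh}. Their result is not used here.

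Theorem B is proved in Section \ref{sec-strings}, and the necessity of (3) in Section \ref{sec-nec}. For sufficiency, we construct solutions modulo prime powers in Section \ref{sec-local}. In Sections \ref{sec-assembly} and \ref{sec-proof} we merge them with an approximate real solution, so that the errors of each piece are cancelled by means of the entries of all the pieces.

For the algebra of ultrafilters we refer to \cite{hs}. Throughout, $\N=\{1,2,\ldots\}$ and idempotents belong to $(\beta\N,\oplus)$. Linear combinations are computed in $\beta\Z$, where $A\in\U\oplus\mathcal V$ means $\{m\mid A-m\in\mathcal V\}\in\U$. When $a_n>0$, the ultrafilter $a_0\U\oplus\ldots\oplus a_n\U$ contains $\N$.

\section{String solutions}\label{sec-strings}

A \emph{string} is a finite sequence of elements of a commutative ring $R$. Its \emph{reduced form} is obtained by deleting the zeros and then contracting each block of equal consecutive entries to a single entry. Two strings are \emph{equivalent}, written $x\approx y$, if they have the same reduced form; for $R=\Z$ this is the $u$-equivalence of \cite{dn}. Equivalence is preserved by concatenation, and by applying entrywise any map that sends $0$ to $0$.

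Let $w$ be the reduced form of $x$. Each nonzero entry of $x$ has a \emph{place} in $w$, namely the length of the reduced form of the initial segment of $x$ that ends with it. The entry equals the entry of $w$ at that place. Along $x$, the places go from $1$ to the length of $w$ by steps of $0$ or $1$.

\begin{definition}
Let $f$ be a string with a nonzero entry. A \emph{string solution} of (E) with \emph{word} $f$ consists of strings $x_1\approx\ldots\approx x_k\approx f$, with $x_1,\ldots,x_k$ of equal length, such that $\sum_ic_ix_i=0$ entrywise. It is \emph{injective} if the $x_i$ are distinct.
\end{definition}

We regard the $x_i$ as the rows of a matrix, whose columns are then solutions of (E). The next criterion is known: the ``if'' part comes from \cite[\S4]{dn} and the converse from \cite[\S\S4--5]{la}. We include the short proof.

\begin{proposition}\label{criterion}
Let $a=\langle a_0,\ldots,a_n\rangle$ be a nonzero string of integers. Then $a(\U)=a_0\U\oplus\ldots\oplus a_n\U$ is an [injective] witness of \textup{(E)} for every idempotent $\U$ if and only if \textup{(E)} has an [injective] string solution with word $a$.
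\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_k$ be a string solution of length $T$ with word $a$. By idempotency $x_i(\U)=a(\U)$, and $x_i(\U)$ is the image of the tensor power $\U^{\otimes T}$ under $\xi\mapsto x_i\cdot\xi$. So, given $A\in a(\U)$, all the numbers $x_i\cdot\xi$ lie in $A$ for $\U^{\otimes T}$-almost every $\xi$, and they solve (E). As $\U$ is non-principal, distinct strings give distinct numbers almost everywhere.

Conversely, fix an integer $b>2\max_i|a_i|\cdot\sum_i|c_i|$. By \cite[Lemma 5.11]{hs}, some idempotent $\U$ contains, for every $m$, the set of sums of distinct powers $b^l$ with $l\ge m$. Then $A=\{\sum_lx(l)b^l\mid x\approx a\}$ belongs to $a(\U)$. A solution in $A$ gives strings $x_i\approx a$, which we pad with zeros to a common length, such that $\sum_l\big(\sum_ic_ix_i(l)\big)b^l=0$. By the choice of $b$, all the inner sums vanish. Distinct numbers come from distinct strings.
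\end{proof}

A string solution over $\Q$ can be rescaled so that its reduced word consists of integers and ends with a positive one. We may therefore work over $\Q$.

\begin{proof}[Proof of Theorem B]
\emph{The upper bound.} Call a solution $y\in\Q^k$ of (E) \emph{simple} if its entries are nonnegative and take at most two nonzero values. It is enough to find simple solutions $y_1,\ldots,y_N$ such that any two indices are separated either by some $y_l$, or by the indicator vector $1_J$ of a set with $c_J=0$. Indeed, after rescaling we may assume that $y_l$ has entries in $\{0,a_{l-1},a_l\}$, where $a_0,\ldots,a_N\in\N$. Let $\mathbf 1=(1,\ldots,1)$. The columns $a_01_J$, for all $J$ with $c_J=0$, followed by
$$a_0\mathbf 1,\ y_1,\ a_1\mathbf 1,\ \ldots,\ y_N,\ a_N\mathbf 1,$$
form an injective string solution with word $\langle a_0,\ldots,a_N\rangle$.

Take $3^N$ tokens, with weights $c_1,\ldots,c_k,0,\ldots,0$, and put one on each point of $\{1,2,3\}^N$. For $l=1,\ldots,N$ in turn, we permute the tokens within the lines parallel to the $l$-th axis; this does not affect the other coordinates. Let $S=(S_1,S_2,S_3)$ be the total weights of the three slices orthogonal to that axis. Call $S$ \emph{good} if $S=0$ or no $S_m$ is zero. If $S$ is good, there is a simple solution $y_l$ that takes three different values on the three slices. For $S=0$ use the values $0,1,2$. Otherwise, say $S_1>0>S_2$, and use $-S_2,S_1,0$, which are distinct because $S_1+S_2=-S_3\ne0$. So we are done if $S$ can be made good for every $l$.

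Sort every line by nondecreasing weight. If $S$ is not good, then $S=(-D,0,D)$ with $D>0$. Each line has a lower and an upper gap between consecutive weights, and the gaps of either kind add up to $D$. If a lower gap $\delta$ satisfies $0<\delta<D$, swapping its two tokens gives the good triple $(\delta-D,-\delta,D)$; similarly for upper gaps. Otherwise, one lower gap and one upper gap equal $D$, and all the others vanish. If these two gaps lie on different lines, reversing one of the two lines gives $S=0$.

There remains the case where all lines but one have constant weight. Then the middle token of the exceptional line, together with any one token from each of the other lines, forms a set of weight $S_2=0$. These sets separate all pairs of tokens, except for the two ends of the exceptional line. So in this case it suffices to separate a single pair of indices $i,j$ by a simple solution. As $k>2$, there is $h\notin\{i,j\}$ such that $c_h$ differs in sign from one of $c_i,c_j$, say from $c_i$. Take the vector with entry $|c_h|$ at $i$, entry $|c_i|$ at $h$, and zeros elsewhere.

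\smallskip
\emph{The lower bound.} A \emph{pattern} is a map $\chi:\{1,\ldots,k\}\to\{0,\ldots,N\}$. For $c\in\Q^k$, let $r_\chi(c)\in\Q^N$ have coordinates $\sum_{\chi(i)=l}c_i$ for $l=1,\ldots,N$. Choose an integer point $c$ of the hyperplane $\sum_ic_i=0$, with nonzero coordinates, such that for every set of patterns the rank of the corresponding vectors $r_\chi(c)$ is the largest possible on the hyperplane. This only requires avoiding finitely many proper algebraic subsets.

Suppose that (E) has an injective string solution whose reduced word has length at most $N$. Pad that word with zeros to a nonzero vector $w\in\Q^N$. Define the pattern of a column by letting $\chi(i)$ be the place of its $i$-th entry, or $0$ if that entry is zero. Write $r_m$ for the map $r_\chi$ given by column $m$. Then $r_m(c')\cdot w=\sum_ic'_ix_i(m)$ for all $c'$; in particular $r_m(c)\in w^\perp$.

Say that column $m$ \emph{splits} if two rows $i,j$ agree in all the earlier columns and differ in column $m$. In that case, obtain $c'$ from $c$ by adding $1$ to $c_i$ and subtracting $1$ from $c_j$. For $l<m$ we have $r_l(c')=r_l(c)\in w^\perp$, whereas $r_m(c')\cdot w=x_i(m)-x_j(m)\ne0$. By the choice of $c$,
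$$\operatorname{rank}\{r_l(c)\}_{l\le m}\ \ge\ \operatorname{rank}\{r_l(c')\}_{l\le m}\ =\ 1+\operatorname{rank}\{r_l(c)\}_{l<m}.$$
So at most $\dim w^\perp=N-1$ columns split. Now, rows that agree up to some column have only three possible next entries: zero, their latest nonzero entry, or the following entry of $w$. Hence there are at most $3^{N-1}<k$ distinct rows, a contradiction.
\end{proof}

For example, \cite{dn} witnesses $3X_1+X_2+X_3-X_4-4X_5=0$ by $60\U\oplus48\U\oplus60\U\oplus80\U$. The sets $\{2,4\}$ and $\{3,4\}$ and the simple solution $(4,0,0,0,3)$ separate all indices, so $4\U\oplus3\U$ is already an injective witness.

\section{Necessary conditions}\label{sec-nec}

From now on $s=c_1+\ldots+c_k$. Both proofs in this section use the fact that a nondecreasing map of a nonempty finite interval of integers into itself has a fixed point. When a column is under discussion, $x_i$ denotes its $i$-th entry.

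\begin{proposition}\label{nec-real}
If $s\ne0$ and \textup{(E)} has a string solution over $\Q$, then $|c_i|<\sum_{j\ne i}|c_j|$ for all $i$.
\end{proposition}

\begin{proof}
Suppose that $|c_1|\ge\sum_{j\ne1}|c_j|$, and let $\mu$ be the largest absolute value of an entry. Row $1$ attains it. In a column with $|x_1|=\mu$, the equation forces $|c_1|=\sum_{j\ne1}|c_j|$, and for $j\neq 1$ it forces $|x_j|=\mu$, with $c_jx_j$ and $c_1x_1$ of opposite signs. As $s\ne0$, some $c_j$ with $j\ne1$ has the sign of $c_1$. So $x_j=-x_1$ in all these columns.

Replace the entries of absolute value less than $\mu$ by zeros, and let $w$ be the common reduced form of the new rows. For each place $n$ of $w$, choose a column where row $1$ is at place $n$, and let $\pi(n)$ be the place of row $j$ in that column. The map $\pi$ is nondecreasing. At a fixed point we get $x_j=x_1$, a contradiction.
\end{proof}

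\begin{proposition}\label{nec-p}
If \textup{(E)} has a string solution over $\Q$, then no prime is an obstruction.
\end{proposition}

\begin{proof}
Fix $p$, and call \emph{units} the integers prime to $p$. We may assume that all entries are integers and that the word contains a unit.

Assume (O1). Take the first column in which one of the rows $1,\ldots,t$ has a unit, and let $J\subseteq\{1,\ldots,t\}$ be the set of those that do. Their entries all equal the first unit $a$ of the word. Then $p\mid c_Ja$, so $J=\{1,\ldots,t\}$. The equation now gives $v(s_ta)\ge v_{t+1}$, a contradiction.

Assume (O2), and put $E=v(s_j)+1$. Since $v(s_{j-1})=v_j$, we have $v_j<E\le v_{j+1}$. For $1\le i<j$ put $e_i=E-v_{i+1}$. Then
$$e_1\ge\ldots\ge e_{j-1}\ge1,\qquad\text{and}\qquad e_i\le v_{i+1}-v_i\quad\text{for }2\le i<j.$$
Let $w_i$ be the reduced form of the string obtained from the word by deleting the non-units and reducing modulo $p^{e_i}$. Every unit entry of every row has a place in $w_i$. For $i+1<j$, the place in $w_i$ determines the place in $w_{i+1}$. This divides the places of $w_i$ into consecutive intervals, one for each place of $w_{i+1}$.

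We prove the following by induction on $i<j$.
\begin{itemize}
\item[$(*_i)$] For each place $n$ of $w_i$ there is a column in which $x_1$ is a unit with place $n$, and $c_1x_1+\ldots+c_ix_i\equiv s_ix_1\pmod{p^E}$.
\end{itemize}
This is trivial for $i=1$. Assume $(*_i)$ with $i+1<j$, and choose one such column for each $n$. In these columns $s_ix_1+c_{i+1}x_{i+1}\equiv0$ modulo $p^{v_{i+2}}$. As $v(s_{i+1})=v_{i+2}$, we get $x_{i+1}\equiv x_1$ modulo $p^{v_{i+2}-v_{i+1}}$, hence modulo $p^{e_{i+1}}$. In particular $x_{i+1}$ is a unit, and its place $\pi(n)$ in $w_i$ is a nondecreasing function of $n$.

Pick one place $n$ arbitrarily from each interval. In the corresponding columns, row $i+1$ spells $w_{i+1}$ modulo $p^{e_{i+1}}$. Consecutive entries of $w_{i+1}$ differ, so the places in $w_{i+1}$ of these entries increase strictly, and must be $1,2,\ldots$ in this order. Hence $\pi$ maps each interval into itself, and has a fixed point there. At a fixed point $x_{i+1}\equiv x_1$ modulo $p^{e_i}$, so $c_{i+1}x_{i+1}\equiv c_{i+1}x_1$ modulo $p^E$. This proves $(*_{i+1})$.

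Finally, take columns as in $(*_{j-1})$. They satisfy $s_{j-1}x_1+c_jx_j\equiv0$ modulo $p^E$, and $x_j$ is a unit because $v(s_{j-1})=v_j<E$. By the fixed point property again, in one of them $x_j\equiv x_1$ modulo $p^{e_{j-1}}$. Then $p^E\mid s_jx_1$, against the definition of $E$.
\end{proof}

\section{Solutions modulo prime powers}\label{sec-local}

We first show that some rows need only run through a part of the word. Call $g$ a \emph{factor} of $f$ if $f\approx g'gg''$ for some strings $g',g''$, where juxtaposition is concatenation. If $a$ is an entry of $f$, then every string with entries in $\{0,a\}$ is a factor of $f$.

\begin{definition}
Let $\{1,\ldots,k\}=B\sqcup H$, and let $f$ have a nonzero entry. A \emph{$B$-solution} with word $f$ consists of strings $x_1,\ldots,x_k$ of equal length such that $\sum_ic_ix_i=0$, $x_i\approx f$ for $i\in B$, and $x_i$ is a factor of $f$ for $i\in H$.
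\end{definition}

\begin{lemma}\label{extension}
Assume one of the following:
\begin{itemize}
\item[(i)] $R=\Q$, $c_H=0$ and $c_B\ne0$;
\item[(ii)] $R=\Z/p^N\Z$, $p\mid c_H$, and $p\nmid c_i$ for some $i\in B$.
\end{itemize}
Then every $B$-solution over $R$ can be extended to a string solution by adding columns on both sides.
\end{lemma}

\begin{proof}
We first find a matrix $Y$ with $n\ge1$ columns and with equivalent rows $y_i$ $(i\in B)$, such that $\sum_{i\in B}c_iy_i=\langle1,\ldots,1\rangle$. If $c_B$ is invertible, take $y_i=\langle1/c_B\rangle$. Otherwise we are in case (ii), and for some $i\in B$ both $c_i$ and $c'=c_B-c_i$ are invertible. The map $b\mapsto(1-c'b)/c_i$ permutes the finite set $R$, so it has a cycle $0=b_0,b_1,\ldots,b_n=0$. Let row $i$ be $\langle b_1,\ldots,b_n\rangle$ and the other rows be $\langle b_0,\ldots,b_{n-1}\rangle$.

A matrix with rows indexed by $H$ can now be \emph{balanced}: replace each column $(z_i)_{i\in H}$ by $n$ copies of it, and fill the rows in $B$ with $-(\sum_{i\in H}c_iz_i)Y$. The new columns solve (E), the rows in $H$ are unchanged up to equivalence, and the rows in $B$ are equivalent to each other.

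For $i\in H$ write $f\approx x_i'x_ix_i''$. Let $G_0$ be the block diagonal matrix in which the rows $i\in H$ spell $x_i''$ one at a time. For $l\ge1$, let $f_l$ be one of the rows in $B$ obtained by balancing $G_{l-1}$, and let all the rows of $G_l$ equal $f_l$. The entries of $f_{l+1}$ lie in $c_H^{\,l}R$, so $f_{l+1}$ is zero for some $l$. Append the balanced matrices $G_0,\ldots,G_l$. Up to equivalence, this appends $f_1\cdots f_l$ to the rows in $B$, and $x_i''f_1\cdots f_l$ to row $i\in H$. Do the same on the left with the strings $x_i'$, placing the balanced matrices in the opposite order. All the rows are now equivalent.
\end{proof}

The next result holds for any number $k\ge1$ of variables.

\begin{proposition}\label{local}
Let $s\ne0$, and let $p$ be a prime that does not divide all the $c_i$ and is not an obstruction. Then for every $N\ge1$ there is a string solution over $R=\Z/p^N\Z$ whose word has an invertible entry.
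\end{proposition}

\begin{proof}
Let $\alpha,\beta\in R$ with $\alpha$ invertible. An \emph{$(\alpha,\beta)$-walk} is a sequence $b_0,\ldots,b_n$ with $b_l=\alpha b_{l-1}+\epsilon_l\beta$ and $\epsilon_l\in\{0,1\}$. There is such a walk from $b$ to $b'$ whenever $b'-b\in\beta R$. Indeed, the two possible steps are permutations of a finite set, so the semigroup they generate is a group, and this group contains the translation by $\beta$.

Number the coefficients as in the Introduction. We construct a $B$-solution whose word contains $1$ in each of four situations. Quotients are computed in $\Q$ and then reduced modulo $p^N$. Rows that are not mentioned are zero.

\smallskip
(a) \emph{$v(c_B)>v(c_h)$ for some $h\in H$.} Put $\lambda=-c_B/c_h$, so that $\lambda^N=0$. The rows in $B$ are $\langle1,\lambda,\ldots,\lambda^{N-1}\rangle$, and row $h$ is $\langle\lambda,\ldots,\lambda^N\rangle$.

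\smallskip
(b) \emph{$v(c_B)=v(c_h)=v(c_{h'})$ for distinct $h,h'\in H$.} Take a $(-c_h/c_B,-c_{h'}/c_B)$-walk from $0$ to $1$. The rows in $B$ are $\langle b_1,\ldots,b_n\rangle$, row $h$ is $\langle b_0,\ldots,b_{n-1}\rangle$, and row $h'$ is $\langle\epsilon_1,\ldots,\epsilon_n\rangle$.

\smallskip
(c) \emph{$B=\{1,\ldots,t\}$ with $3\le t<k$, $v(s_t)=v_{t+1}$, and $c'=c_3+\ldots+c_t$ is prime to $p$.} Put $\lambda=-s_t/c_{t+1}$, and let $\epsilon_1,\ldots,\epsilon_n$ be the steps of a $(-c_2/c',-c_1/c')$-walk from $0$ to $\lambda$; note that $n\ge1$. Define a sequence by
$$(z_1,\ldots,z_{n+1})=(\epsilon_1,\ldots,\epsilon_n,0),\qquad c_1z_l+c_2z_{l+n}+c'z_{l+n+1}=0\quad(l\ge1).$$
Then $z_{2n+1}=\lambda$. The recurrence can be run backwards and $R$ is finite, so the sequence is periodic; let $T\ge2n+1$ be a period. Consider the strings
$$\langle1,z_{m+1},\ldots,z_{m+T},1\rangle.$$
Take $m=0$ for row $1$, $m=n$ for row $2$, and $m=n+1$ for rows $3,\ldots,t$. Since $z_1,\ldots,z_{n+1}\in\{0,1\}$, all these rows are equivalent to $\langle1,z_{n+2},\ldots,z_T,1\rangle$, which contains $\lambda$. Their weighted sum is $\langle s_t,0,\ldots,0,s_t\rangle$. Let row $t+1$ be $\langle\lambda,0,\ldots,0,\lambda\rangle$.

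\smallskip
(d) \emph{$B=\{1,\ldots,i\}$ with $2\le i<k$, $v(s_{i-1})=v_i<v_{i+1}=v(s_i)$, and $v(s_j)\ge2v_{i+1}-v_i$ for some $j>i$.} Here $c'=s_j-s_i$ has valuation $v_{i+1}$. Put $\lambda=-s_i/c'$, $\alpha=-c_i/s_{i-1}$ and $\beta=s_i/s_{i-1}$. Since $\lambda-1=-s_j/c'$ has valuation at least $v_{i+1}-v_i=v(\beta)$, there is an $(\alpha,\beta)$-walk from $1$ to $1$ that passes through $\lambda$. Let the rows $1,\ldots,i-1$ be $\langle1,b_1,\ldots,b_n,1\rangle$, and let row $i$ be $\langle1,b_0,\ldots,b_{n-1},1\rangle$. They are equivalent, with weighted sum $s_i\langle1,\epsilon_1,\ldots,\epsilon_n,1\rangle$. Let the rows $i+1,\ldots,j$ be $\lambda\langle1,\epsilon_1,\ldots,\epsilon_n,1\rangle$.

\smallskip
It remains to see that one of (a)--(d) occurs for a partition as in Lemma \ref{extension}(ii). Suppose first that $p\mid c_J$ for some nonempty $J\subsetneq\{1,\ldots,t\}$. Then $|J|\ge2$, and (a) or (b) holds with $H=J$.

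Otherwise $v(s_t)\ge v_{t+1}$, because (O1) fails. As $s\ne0$, this gives $2\le t<k$. From now on $B$ will contain $\{1,\ldots,t\}$, so that Lemma \ref{extension}(ii) applies. If $t\ge3$, then (a) or (c) holds with $B=\{1,\ldots,t\}$. If $t=2$, let $j\in\{2,\ldots,k\}$ be the largest index such that $v_i<v_{i+1}=v(s_i)$ for all $2\le i<j$.
\begin{itemize}
\item If $v(s_j)>v_{j+1}$, then (a) holds with $B=\{1,\ldots,j\}$.
\item If $v(s_j)=v_{j+1}$, then $j<k$, and $v_j=v_{j+1}$ by maximality. So $j\ge3$, and (b) holds with $B=\{1,\ldots,j-1\}$.
\item If $v(s_j)<v_{j+1}$, then $j\ge3$. Since (O2) fails, (d) holds for some $i$ with $2\le i<j$.\qedhere
\end{itemize}
\end{proof}

\section{Assembling a solution from cells}\label{sec-assembly}

In this section $s\ne0$, and $I$ is a nonempty set with $c_I=0$. So $|I|\ge2$, and the complement $Z$ of $I$ has $c_Z=s$. Write
$$\frac{\gcd(c_i\mid i\in I)}{|s|}=\frac eq\quad\text{in lowest terms},\qquad \gamma_i=-\frac{c_i}s=\frac eq\,b_i\quad(i\in I).$$
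The integers $b_i$ have sum $0$ and greatest common divisor $1$.

A \emph{cell} is a family $(z_j)_{j\in Z}$ of equivalent rational strings of equal length. Its \emph{word} is any string equivalent to them, and its \emph{demand} is the string $s^{-1}\sum_{j\in Z}c_jz_j$. The \emph{plain cell} on $g$ has $z_j=g$ for all $j$, so $g$ is both its word and its demand. We shall let the rows in $Z$ run through a list of cells, while the rows in $I$ meet each demand by reading the words of other cells. The difficulty is that no row can move backwards. To order the cells we borrow two familiar devices: markers, as in symbolic dynamics \cite{lm}, and the lexicographic layout of de Bruijn graphs (\emph{cf.} \cite{hr}).

An \emph{address} is a finite sequence of elements of $I$, called its \emph{letters}. A \emph{run} is a maximal block of equal consecutive letters. For $u=i_1\cdots i_n$ we write $\gamma^u=\gamma_{i_1}\cdots\gamma_{i_n}$, and similarly $b^u$. Fix integers $L\ge2$ and $r\ge1$. The \emph{markers of type} $l\in\{0,\ldots,r\}$ are the addresses
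$$j\,\underbrace{i\cdots i}_{L+l}\,j\qquad(i,j\in I,\ i\ne j).$$
No marker occurs inside another one. A \emph{node} is an address that begins with a marker and contains no other occurrence of a marker. If $u$ is a node and $ui$ is not, then $ui$ ends with a unique marker.

\begin{lemma}\label{assembly}
Assign to each node $u$ a cell, with word $f_u$ and demand $g_u$, so that only finitely many cells have positive length. Suppose that:
\begin{enumerate}
\item for each marker $m$, a nonzero entry of $f_m$ is chosen, the \emph{key} of $m$;
\item if the cell of $u$ has positive length, then $g_u=\sum_{i\in I}\gamma_ig_{u,i}$, where $g_{u,i}\approx f_{ui}$ if $ui$ is a node, and otherwise each nonzero entry of $g_{u,i}$ is the key of the marker with which $ui$ ends;
\item some cell consists of pairwise distinct strings.
\end{enumerate}
Then \textup{(E)} has an injective string solution over $\Q$.
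\end{lemma}

\begin{proof}
Let $D$ exceed the lengths of all nodes whose cells have positive length. Let $V$ consist of the nodes of length at most $D$ and of the addresses of length $D$ that contain no marker. Give the latter empty cells, and let $g_{u,i}$ be empty whenever the cell of $u$ is.

No element of $V$ is a proper suffix of another. For $u\in V$ and $i\in I$, the address $ui$ has a suffix in $V$. Indeed, if its last $\min(D,|ui|)$ letters contain a marker, then its shortest suffix containing a marker is a node in $V$; and if not, these letters form an address of length $D$ without markers. Call this unique suffix $\pi_i(u)$.

Order $V$ lexicographically, reading from right to left, and let $\ell(u,u')<D$ be the length of the longest common suffix of $u\ne u'$. If $u<u'$ and $\pi_i(u)\ne\pi_i(u')$, then both images reach back to the rightmost position where $ui$ and $u'i$ differ. Therefore $\pi_i$ is nondecreasing, and
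\begin{equation}\label{depth}
\pi_i(u)\le y<y'\le\pi_i(u')\quad\Longrightarrow\quad\ell(y,y')>\ell(u,u').
\end{equation}

Let $y\in V$ have last letter $i$; it can lie in the range of no $\pi_j$ with $j\ne i$. The concatenation, in increasing order of $u$, of the strings $g_{u,i}$ with $\pi_i(u)=y$ is a factor of $f_y$. If $y$ is a marker, this is because all its nonzero entries equal the key. If not, at most one of these strings is nonempty, the one with $ui=y$, and in that case it is equivalent to $f_y$. Replacing $f_y$ by an equivalent string, we may fix an occurrence of the concatenation as a block of consecutive entries of $f_y$.

Let $V=\{u_1<\ldots<u_n\}$. We look for a word
$$W=f_{u_1}F_1f_{u_2}F_2\cdots F_{n-1}f_{u_n}.$$
Whatever the fillers $F_l$ are, for each $i$ the blocks $g_{u_1,i},\ldots,g_{u_n,i}$ occur in $W$ disjointly and in this order. Let $G_{l,i}$ be the part of $W$ between $g_{u_l,i}$ and $g_{u_{l+1},i}$. We require that $F_l$ be the concatenation of the strings $\gamma_iG_{l,i}$ $(i\in I)$. By \eqref{depth}, $G_{l,i}$ involves only fillers $F_h$ with $\ell(u_h,u_{h+1})>\ell(u_l,u_{l+1})$. So the requirement defines the fillers, by downward recursion on $\ell(u_l,u_{l+1})$.

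Now write the following groups of columns, for $l=1,\ldots,n$ in turn.
\begin{itemize}
\item A group in which the rows in $Z$ are the cell of $u_l$, and row $i\in I$ is $g_{u_l,i}$.
\item If $l<n$, one group for each $i\in I$, in the order used for $F_l$. In it row $i$ is $G_{l,i}$, the other rows in $I$ are zero, and every row in $Z$ is $\gamma_iG_{l,i}$.
\end{itemize}
All columns solve (E), because $c_i=-s\gamma_i$. The rows in $Z$ are equivalent to $W$, and row $i\in I$ is equivalent to the block of $W$ from $g_{u_1,i}$ to $g_{u_n,i}$. This is a $Z$-solution, and Lemma \ref{extension}(i) extends it to a string solution.

The rows in $Z$ are distinct by (3). The elements of $V$ that end with $i$ form an interval, which contains the range of $\pi_i$ and omits some marker. So $W$ has a nonzero entry outside the block read by row $i$. The block diagonal matrices in the proof of Lemma \ref{extension} then give a column in which $i$ is the only row in $I$ with a nonzero entry. Thus the rows in $I$ are distinct. Finally, we separate $I$ from $Z$ by appending the column $a1_I$, where $a$ is the last nonzero entry of the word.
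\end{proof}

The next lemma will tell us which demands can be met. Let $\Omega_l$ be the set of addresses $wm$, where all the runs of $w$ have length at most $3$ and $m$ is a marker of type $l$. Let $\Lambda_l$ be the set of the sums $\sum_{\omega\in F}\gamma^\omega$ over finite subsets $F\subseteq\Omega_l$.

\begin{lemma}\label{digits}
There are a power $M$ of $e$ and a number $\eta>0$ with the following property. If $\kappa_0,\ldots,\kappa_r$ are nonzero integers with $\gcd(\kappa_1,\ldots,\kappa_r)=1$, then every $y\in M\Z$ with $|y|\le\eta|\kappa_0|$ belongs to $\kappa_0\Lambda_0+\ldots+\kappa_r\Lambda_r$.
\end{lemma}

\begin{proof}
\emph{Step 1. Given $z\in\Z$, for all large $n$ we can write $z=\sum_{w\in F}b^w$, where $F$ is a set of addresses of length $2n$ with runs of length at most $3$.}

Let $y_1,\ldots,y_h$ be the products $b_ib_j$ over the two-element subsets of $I$, with $|y_h|$ largest. Every prime fails to divide at least two of the $b_i$, so $\gcd(y_1,\ldots,y_h)=1$. Hence $z=\sum_\alpha z_\alpha y^\alpha$ is an integer combination of the monomials of degree $n$ in $y_1,\ldots,y_h$. If $\alpha_h<n$, then $y_hy^\alpha=y_ly^{\alpha'}$ for some $l$ and some monomial of degree $n$ with $\alpha'_h=\alpha_h+1$. Carrying in order of increasing $\alpha_h$, we arrange that $|z_\alpha|<|y_h|$ whenever $\alpha_h<n$. Since $|y^\alpha|\le|y_h|^n$, the remaining coefficient has absolute value at most $|z|+|y_h|(n+1)^h$. So $\sum_\alpha|z_\alpha|\le2^n$ for large $n$.

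Each $y^\alpha$ equals $b^w$ for $2^n$ addresses $w$, obtained by listing its $n$ pairs in a fixed order and writing each pair as $ij$ or as $ji$. These addresses have runs of length at most $2$, and they stay distinct when their last letters are deleted. So we can choose greedily $|z_\alpha|$ of them for each $\alpha$, in such a way that all the chosen addresses stay distinct when their last letters are deleted. When $z_\alpha<0$, replace each address chosen for $\alpha$ by the $|I|-1$ addresses obtained by changing its last letter. Their values $b^w$ add up to $-y^\alpha$, because $\sum_ib_i=0$. This gives $F$.

\smallskip
\emph{Step 2. Let $\theta=e^2/q^2$ and $A=\Z[1/q]=\Z[\theta]$. There is a constant $C_0$ such that every $y\in A$, subject to $|y|\le1$ if $\theta<1$, is a finite sum $\sum_{n\ge0}z_n\theta^n$ with integers $|z_n|\le C_0$.}

This is clear if $\theta=1$. Otherwise take a representation with $\sum|z_n|$ least, and use the relation $e^2\theta^n=q^2\theta^{n+1}$. If $\theta>1$, minimality gives $|z_n|<e^2$ for all $n$. If $\theta<1$, it gives $|z_n|<q^2$ for $n\ge1$, and then $|z_0|\le1+q^2/(1-\theta)$.

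\smallskip
\emph{Step 3. For a suitable power $M$ of $e$ and some $\eta>0$, every $\Lambda_l$ contains $MA$ if $\theta\ge1$, and contains $MA\cap[-2\eta,2\eta]$ if $\theta<1$.}

As in Step 1, the integers $b^m$ for the markers $m$ of type $l$ have greatest common divisor $1$. Fix integers $\beta_m$ with $\sum_m\beta_mb^m=1$. For $y$ as in Step 2,
$$\theta^{n_0}(e/q)^{L+l+2}\,y=\sum_{n,m}z_n\beta_m\,\theta^{n+n_0}\gamma^m.$$
The integers $z_n\beta_m$ are bounded independently of $y$. So, for one large $n_0$, Step 1 expresses every $z_n\beta_m\theta^{n+n_0}$ as a sum of terms $\gamma^w$, over distinct addresses $w$ of length $2(n+n_0)$ with runs of length at most $3$. The resulting addresses $wm$ are distinct, so the left-hand side lies in $\Lambda_l$. As $q$ is invertible in $A$, the claim follows.

\smallskip
To conclude, write $y=\sum_{l\ge1}\kappa_lx_l$ with $x_l\in M\Z$. If $\theta\ge1$ we are done. If $\theta<1$, then $q>1$ and $MA$ is dense in $\mathbb R$. Choose $x_l'\in MA$ close to $x_l/\kappa_0$, and write
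$$y=\kappa_0\Big(\sum_{l\ge1}\kappa_lx_l'\Big)+\sum_{l\ge1}\kappa_l\,(x_l-\kappa_0x_l').$$
The first bracket is close to $y/\kappa_0$ and the others are close to $0$, so all of them lie in $MA\cap[-2\eta,2\eta]$.
\end{proof}

\section{The local-global principle}\label{sec-proof}

We keep the notation of the previous section.

\begin{theorem}\label{global}
Let $s\ne0$, $I\neq\emptyset$ and $c_I=0$, and let $\gcd(c_1,\ldots,c_k)=1$. Assume that $|c_i|<\sum_{j\ne i}|c_j|$ for all $i$, and that no prime divisor of $e$ is an obstruction. Then \textup{(E)} has an injective string solution over $\Q$.
\end{theorem}

\begin{proof}
We construct cells as in Lemma \ref{assembly}. Nodes that are not mentioned get empty cells. All markers of type $l$ will get the same cell and the same key $\kappa_l$. We identify a polynomial $f$ with its string of coefficients, padded with zeros when necessary, and write $\|f\|$ for their largest absolute value.

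\smallskip
\emph{The constants.} Put $C=\sum_{i\in I}|c_i|$. By the polygon inequality, the minimum of $|\sum_{j\in Z}c_j\zeta_j|$ over complex numbers $\zeta_j$ of modulus $1$ is
$$\max\Big(0,\ 2\max_{j\in Z}|c_j|-\sum_{j\in Z}|c_j|\Big),$$
which is less than $C$ by hypothesis. Approximating by roots of unity, we find a root of unity $\zeta$ and distinct exponents $d_j\ge0$ such that
$$P(X)=\sum_{j\in Z}c_jX^{d_j}\qquad\text{satisfies}\qquad|P(\zeta)|<C.$$
Fix distinct $i',i''\in I$, and an integer $K\ge3$ with $|P(\zeta)|^K<|c_{i'}c_{i''}|\,C^{K-2}$. For $n\ge1$ let $I_n=\{i'\}$ if $n\equiv1\pmod K$, let $I_n=\{i''\}$ if $n\equiv2\pmod K$, and let $I_n=I$ otherwise. Put $C_n=\sum_{i\in I_n}|c_i|$. Then
\begin{equation}\label{decay}
\frac{|P(\zeta)|^n}{C_1\cdots C_n}\longrightarrow0.
\end{equation}
Call an address $i_1\cdots i_n$ \emph{regular} if $i_l\in I_l$ for all $l$. Its runs have length less than $K$. Let $L=K+5$, and let $p_2,\ldots,p_r$ be the prime divisors of $e$ (so $r=1$ if $e=1$). Take $M$ and $\eta$ from Lemma \ref{digits}.

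\smallskip
\emph{Markers of positive type.} The markers of type $1$ get the plain cell on $\langle M\rangle$, with $\kappa_1=M$.

Let $p=p_l$ with $l\ge2$. Then $v(c_i)>v(s)$ for all $i\in I$, so $p$ does not divide all the $c_j$ with $j\in Z$. We claim that $p$ is not an obstruction for the equation $\sum_{j\in Z}c_jX_j=0$. Suppose it is. In the notation of the Introduction for that equation, and with $j=t$ in case (O1), we have $v_j\le v(s_j)<v_{j+1}$. Hence $v(s_j)=v(c_Z)=v(s)$. The coefficients indexed by $I$ have larger valuation, so they can be inserted after the $j$-th without affecting (O1) or (O2). Then $p$ is an obstruction for (E), a contradiction.

Apply Proposition \ref{local} to $\sum_{j\in Z}c_jX_j=0$, with $N=v(sM)$. Lift the entries to $\{0,\ldots,p^N-1\}$ and multiply them by $sM/p^N$. The result is a cell whose demand has entries in $M\Z$, and whose word has an integer entry $\kappa_l$ prime to $p$. Give this cell to the markers of type $l$. Since $\kappa_1$ is a power of $e$, we have $\gcd(\kappa_1,\ldots,\kappa_r)=1$.

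\smallskip
\emph{Markers of type $0$.} By \eqref{decay} there is $n_1$ such that
$$Q=\frac{P^{\,n_1+1}}{s\,C_1\cdots C_{n_1}}\qquad\text{satisfies}\qquad|Q(\zeta)|<\eta.$$
The polynomials
$$\varphi_T=\sum_{n=0}^{2T}\Big(1-\frac{|n-T|}T\Big)\operatorname{Re}(\zeta^{T-n})X^n$$
have $\|\varphi_T\|=1$ and $\|Q\varphi_T\|\le|Q(\zeta)|+O(1/T)$. So there is a nonzero $f\in\Q[X]$ with $\|Qf\|<\eta\|f\|$. Multiplying $f$ by a suitable large integer, we may assume that $f\in\Z[X]$, that $Qf\in M\Z[X]$, and that $\eta\|f\|$ exceeds the absolute values of all entries in the demands of the markers of positive type. Let $\kappa_0$ be a coefficient of $f$ with $|\kappa_0|=\|f\|$.

Let $m$ be a marker of type $0$, and put $f_m=f$. For each regular address $i_1\cdots i_n$ with $0\le n\le n_1$, give the node $u=mi_1\cdots i_n$ the cell $(X^{d_j}f_u)_{j\in Z}$, where recursively
$$f_{ui}=-\frac{\operatorname{sgn}(c_i)}{C_{n+1}}\,Pf_u\qquad(n<n_1,\ i\in I_{n+1}).$$
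The demand at $u$ is $Pf_u/s$. For $n<n_1$ it equals $\sum_{i\in I_{n+1}}\gamma_if_{ui}$, so condition (2) of Lemma \ref{assembly} holds at $u$, with $g_{u,i}$ zero for $i\notin I_{n+1}$. For $n=n_1$ the demand is $\pm Qf$. Condition (3) holds because the $d_j$ are distinct.

\smallskip
\emph{The remaining demands.} We still have to satisfy (2) at the markers of positive type and at the nodes with $n=n_1$. Let $u$ be one of them. No proper extension of $u$ has received a cell so far. The entries of $g_u$ lie in $M\Z$ and have absolute value at most $\eta|\kappa_0|$. Applying Lemma \ref{digits} to each entry, we get
$$g_u=\sum_{\omega\in F}\gamma^\omega h_\omega,$$
where $F\subseteq\Omega_0\cup\ldots\cup\Omega_r$ is finite, and $h_\omega$ is a string with entries in $\{0,\kappa_l\}$ when $\omega\in\Omega_l$.

In $u\omega$, every run other than the central runs of the initial and final markers has length at most $1+(K-1)+3+1<L$. So these are the only two occurrences of markers. It follows that $uw$ is a node for every proper prefix $w$ of $\omega$, and that no element of $F$ is a proper prefix of another. For any address $w$ put
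$$h[w]=\sum_{w'\,:\,ww'\in F}\gamma^{w'}h_{ww'},$$
an empty sum being a string of zeros. For the empty address this is $g_u$. If $w$ is a nonempty proper prefix of an element of $F$, give $uw$ the plain cell on $h[w]$. For such $w$, and for $w$ empty, we have $h[w]=\sum_{i\in I}\gamma_ih[wi]$. Here $h[wi]$ is the word of the node $uwi$ if $wi$ is a proper prefix of an element of $F$; it is $h_{wi}$ if $wi\in F$; and it is zero otherwise. So (2) holds at $u$ and at all the new nodes, with $g_{uw,i}=h[wi]$.

Only finitely many cells have been assigned, and Lemma \ref{assembly} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ follows from Propositions \ref{criterion}, \ref{nec-real} and \ref{nec-p}. Assume (3). If $s=0$, then (1) holds by Theorem B. If $s\ne0$, take a prime $p>\sum_i|c_i|$. Since (O1) fails at $p$, there is a nonempty $I$ with $p\mid c_I$, that is, with $c_I=0$. Now (1) follows from Theorem \ref{global} and Proposition \ref{criterion}. Theorem \ref{global} applies to any nonempty $I$ with $c_I=0$, and it only involves primes that divide $\gcd(c_i\mid i\in I)$. This proves the last assertion.
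\end{proof}

\section{Final remarks}

Negative coefficients cannot be dispensed with in Theorem A. The matrix
$$\begin{pmatrix}1&-2&0&0&-2&1\\1&0&-2&-2&0&1\\0&1&-2&1&0&0\\0&0&1&-2&1&0\end{pmatrix}$$
shows that $\U\oplus(-2)\U\oplus\U$ is an injective witness of $X_1-X_2+2X_3+2X_4=0$ for every idempotent $\U$. No positive word will do, because $x_2\ge2x_3$ is impossible in a column where $x_3$ is the largest entry of the word. We have not determined which equations with $s\ne0$ admit a positive word, nor how short the words of Theorem \ref{global} can be made.

Proposition \ref{criterion} holds for finite systems, with the same proof, but new obstructions appear there. The first nonconstant column of a string solution takes at most three values. Hence no fixed linear combination yields nonconstant 4-term arithmetic progressions for every idempotent. It would be interesting to know whether the systems that admit a witness of this form can be recognized by an algorithm.

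\end{document}
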